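\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\SL}{{\rm SL}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\mf}[1]{{\mathfrak #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of strong boundedness of $\SL_2(R)$ for rings of S-algebraic integers with infinitely many units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a ring of S-algebraic integers with infinitely many units. Trost proved that if $k$ conjugacy classes generate $\SL_2(R)$, then the associated word norm has diameter at most $C(R)k$. His proof combines bounded generation by elementary matrices with the classification of the normal subgroups of $\SL_2(R)$ and with model-theoretic compactness. We give a direct proof, in which the classification and the compactness arguments are replaced by two short matrix computations and the finiteness of ray class groups. The resulting constant $C(R)$ is explicit.
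\end{abstract}

\maketitle

\section{Introduction}

A group $G$ is \textit{strongly bounded} if, for each $k$, the word norms defined by $k$ generating conjugacy classes have uniformly bounded diameter. The best such bound is written $\Delta_k(G)$. The notion is due to K\k{e}dra, Libman and Martin \cite{KLM}, who established it for $\SL_n(R)$ when $n\geq 3$ and $R$ is a ring of S-algebraic integers of class number one. Trost extended this to S-arithmetic split Chevalley groups of rank at least two \cite{TrChev}, and then to $\SL_2$ \cite[Theorem~1.2]{Tr}. We give a new proof of the last result, in the following explicit form.

\begin{theorem}\label{main}
Let $R=\mathcal O_S$ be the ring of S-algebraic integers in a number field $K$, and assume that $R^*$ is infinite. Then $\Delta_k(\SL_2(R))\leq C(R)k$ for all $k\in\mathbb N$. If $v\in R^*$ is any unit of infinite order, one can take
\[
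C(R)=541\cdot[R^*:(R^*)^2]\cdot|R/(v^4-1)R|.
\]
\end{theorem}

Apart from textbook algebraic number theory, we quote one result, which is also an input of \cite{Tr}. It is due to Carter, Keller and Paige \cite{Mo}, and with the bound $9$ to Morgan, Rapinchuk and Sury.

\begin{theorem}[{\cite[Theorem~1.1]{MRS}}]\label{bg}
For $R$ as in Theorem~\ref{main}, every element of $\SL_2(R)$ is a product of at most $9$ elementary matrices.
\end{theorem}

The difficulty in Theorem~\ref{main} is to get from arbitrary conjugacy classes to elementary matrices in a number of steps that does not depend on the classes. In \cite{Tr} this rests on Costa and Keller's description of normal subgroups by radices \cite{CK}, on a centrality theorem for congruence subgroups \cite[Corollary~5.23]{Mo}, and on two applications of G\"odel's compactness theorem. The proof there is then completed by a relative version of Theorem~\ref{bg}. We use none of these.

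Instead, we work modulo the group of upper triangular matrices, so that only first columns have to be computed. If $A$ has first column $(a,c)$, then a commutator of $A$ and $E_{12}(r)$ has first column $(1+acr,\,c^2r)$. Whenever $1+acr$ is a unit, this commutator is a lower elementary matrix times an upper triangular one. We are free to change $a$ modulo $c$, by conjugation, and to change $r$ modulo a certain non-zero ideal, by a classical lemma. A simple factorization lemma shows that these two freedoms suffice to make $1+acr$ a unit, provided that $r$ is divisible by a high power of $c$.

Several of the ingredients come from earlier work. The classical lemma, Lemma~\ref{serre} below, goes back to Serre \cite{Se}; see also \cite[Lemma~6.5]{Mo} and, for a quantitative version, \cite[Lemma~3.5]{TrDich}. The device of making a corner entry of a commutator equal to a unit close to $1$ is used by Prasad and Rapinchuk to prove the centrality of the congruence kernel of $\SL_2$ (\cite[5.6]{PR1}, \cite[Example~4.7]{PR2}). Summing the ideals contributed by the individual conjugacy classes, as in Corollary~\ref{all}, follows \cite{KLM,Tr}. What is new here is Proposition~\ref{key}, proved by way of Lemma~\ref{factor}, and the resulting route to the theorem.

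Section~2 fixes notation. Section~3 deduces Theorem~\ref{main} from two statements about a single conjugacy class, and Section~4 proves these statements.

\section{Basic definitions and notions}

Throughout, $R$ and $K$ are as in Theorem~\ref{main} and $G:=\SL_2(R)$. For $x\in R$ and $u\in R^*$ put
\[
E_{12}(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
E_{21}(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad
h(u)=\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}.
\]
Matrices of the first two kinds are called \textit{elementary}. The matrix $\sigma=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ conjugates $E_{12}(x)$ to $E_{21}(-x)$. We write column vectors as pairs, put $e_1=(1,0)$, and let $H\subset G$ be the subgroup of upper triangular matrices. Note that
\begin{equation}\label{shift}
Ae_1=(a,c)\quad\Longrightarrow\quad E_{12}(t)AE_{12}(-t)\,e_1=(a+tc,\,c).
\end{equation}

\begin{definition}
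Let $T\subset G$.
\begin{enumerate}
\item $B_T(n)$ is the set of products of at most $n$ conjugates of elements of $T\cup T^{-1}$, the empty product included. We abbreviate $B_{\{A\}}(n)$ to $B_A(n)$.
\item $T$ \textit{normally generates} $G$ if $G=\bigcup_n B_T(n)$. In that case $\|g\|_T$ is the least $n$ with $g\in B_T(n)$.
\item $\Delta_k(G)$ is the supremum of $\|g\|_T$ over all $g\in G$ and all normally generating sets $T$ with $|T|\leq k$, where $\sup\emptyset=-\infty$.
\item The \textit{level ideal} $l(T)$ is generated by the elements $b$, $c$ and $a-d$ for all $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in T$.
\end{enumerate}
\end{definition}

If $T$ normally generates $G$, then $l(T)=R$, because every element of $G$, including $E_{12}(1)$, is then scalar modulo $l(T)$. The sets $B_T(n)$ are invariant under conjugation and inversion. Hence $Z\in B_T(m)$ implies $B_Z(n)\subset B_T(mn)$, and
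\begin{equation}\label{product}
B_T(m)H\cdot B_T(n)H\subset B_T(m+n)H.
\end{equation}

We also need some standard arithmetic, for which see \cite[Chapter~I and Chapter~VI, \S1]{Ne}. The ring $R$ is a Dedekind domain with finite class group, its quotients by non-zero ideals are finite, and $R^*$ is finitely generated. So $[R^*:(R^*)^2]$ is finite, and we can fix a unit $v$ of infinite order. For a non-zero ideal $\mf m$ of $R$ the following hold.
\begin{enumerate}
\item[(U)] Some unit of infinite order is congruent to $1$ modulo $\mf m$, namely a power of $v$.
\item[(R)] Let $K^*_{\mf m}$ be the group of all $\lambda\in K^*$ with $\ord_{\mf p}(\lambda-1)\geq\ord_{\mf p}(\mf m)$ for every prime $\mf p$ dividing $\mf m$. The \textit{ray class group} modulo $\mf m$ is the group of fractional ideals of $R$ prime to $\mf m$, modulo the ideals $\lambda R$ with $\lambda\in K^*_{\mf m}$. It is finite, being an extension of the class group by a quotient of $(R/\mf m)^*$. Each of its classes contains an integral ideal.
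\end{enumerate}

\section{The proof of Theorem~\ref{main}}

The next two statements will be proved in Section~\ref{technical}. In both, $A\in G$ is an arbitrary matrix and $c$ is its lower left entry.

\begin{lemma}\label{serre}
Let $u\in R^*$ satisfy $u^2\equiv 1\bmod cR$. Then
\begin{enumerate}
\item $B_A(2)$ contains an element of $H$ with upper left entry $u^2$, and
\item $B_A(4)$ contains $E_{12}(x)$ and $E_{21}(x)$ for all $x\in(u^4-1)R$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{key}
There is an $n\geq 1$, depending on $A$, such that $E_{21}(x)\in B_A(6)H$ for all $x\in c^nR$.
\end{proposition}

The size of $n$ does not matter, because the elements $c$ we use generate the unit ideal.

\begin{corollary}\label{all}
Let $T\subset G$ satisfy $|T|\leq k$ and $l(T)=R$. Then $E_{21}(x)\in B_T(18k)H$ for all $x\in R$. Moreover, $B_T(18k)$ contains a matrix $Z$ whose lower left entry is a unit.
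\end{corollary}

\begin{proof}
For $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in T$, the conjugates $A$, $\sigma A\sigma^{-1}$ and $E_{21}(1)AE_{21}(-1)$ have lower left entries $c$, $-b$ and $a-d+c-b$. So there are $m\leq 3k$ conjugates of elements of $T$ whose lower left entries $c_1,\dots,c_m$ generate the ideal $l(T)=R$. Choose $n$ so large that Proposition~\ref{key} holds for all these conjugates. The powers $c_i^n$ still generate the unit ideal, so any $x\in R$ can be written as $x_1+\dots+x_m$ with $x_i\in c_i^nR$. By \eqref{product},
\[
E_{21}(x)=E_{21}(x_1)\cdots E_{21}(x_m)\in B_T(6m)H\subset B_T(18k)H.
\]
In particular, $B_T(18k)$ contains an element $Z$ of $E_{21}(1)H$. Its first column is $(\epsilon,\epsilon)$ for some unit $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F$ be the set of matrices $E_{12}(\xi)h(\epsilon)$, where $\xi$ runs through representatives of $R/(v^4-1)R$ and $\epsilon$ through representatives of $R^*/(R^*)^2$. This is a finite set, and $C(R)=541|F|$. Let $T$ normally generate $G$, with $|T|\leq k$. Put $L:=18k$, and take $Z\in B_T(L)$ from Corollary~\ref{all}. As the lower left entry of $Z$ is a unit, Lemma~\ref{serre} applies to $Z$ with \textit{every} $u\in R^*$.

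Let $M\in H$, and write its upper left entry as $u^2\epsilon$ with $\epsilon$ one of the representatives. Lemma~\ref{serre}(1) gives a $P\in B_Z(2)\cap H$ with upper left entry $u^2$. Then $P^{-1}Mh(\epsilon)^{-1}$ is upper unitriangular, so
\[
M=P\cdot E_{12}(x)\cdot E_{12}(\xi)h(\epsilon)
\]
for some $x\in(v^4-1)R$ and some representative $\xi$. By Lemma~\ref{serre}(2), applied with the unit $v$, we have $E_{12}(x)\in B_Z(4)$. Hence $H\subset B_Z(6)F\subset B_T(6L)F$.

By Corollary~\ref{all}, every elementary matrix lies in $B_T(L)H$. So Theorem~\ref{bg} and \eqref{product} give
\[
G=B_T(9L)H=B_T(15L)F.
\]
Thus every value of $\|\cdot\|_T$ is within $15L$ of one of the numbers $\|f\|_T$ with $f\in F$. In particular, $\|\cdot\|_T$ takes at most $(30L+1)|F|$ different values. If it takes a value $N$, then it takes all the values $0,1,\dots,N$, on the initial segments of a shortest word. Therefore $\|g\|_T<(540k+1)|F|\leq C(R)k$ for all $g\in G$.
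\end{proof}

\section{Units, factorizations and the proofs of Lemma~\ref{serre} and Proposition~\ref{key}}\label{technical}

We begin with the classical computation.

\begin{proof}[Proof of Lemma~\ref{serre}]
Let $Ae_1=(a,c)$. Since $u^2a\equiv a\bmod cR$, \eqref{shift} gives a conjugate $A_1$ of $A$ with first column $(u^2a,c)$. The conjugate $A_2:=h(u)Ah(u)^{-1}$ has first column $(a,u^{-2}c)$. So $P:=A_2^{-1}A_1\in B_A(2)$ satisfies $Pe_1=u^2e_1$, which proves (1). For $y\in R$ we then have
\[
E_{12}\bigl((u^4-1)y\bigr)=P\cdot E_{12}(y)P^{-1}E_{12}(-y)\in B_A(4).
\]
Conjugating by $\sigma$ completes the proof of (2).
\end{proof}

The following lemma is the arithmetic input for Proposition~\ref{key}.

\begin{lemma}\label{factor}
Let $\mf a$ and $\mf b$ be coprime non-zero ideals of $R$. Then there is a non-zero ideal $\mf d$ such that every non-zero $t\in\mf d$ factors in $R$ as
\[
t=xy\quad\text{with}\quad x\equiv 1\bmod\mf a\quad\text{and}\quad y\equiv 1\bmod\mf b.
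\]
\end{lemma}

\begin{proof}
By (R), finitely many integral ideals $\mf f_1,\dots,\mf f_s$ prime to $\mf a\mf b$ represent all ray classes modulo $\mf a\mf b$. Put $\mf d:=\mf f_1\cdots\mf f_s$, and let $0\neq t\in\mf d$. By weak approximation there is an $x\in K^*_{\mf a}\cap tK^*_{\mf b}$. Then
\[
xR=\mf t\,\mf f,\qquad\text{where }\ \mf t:=\prod_{\mf p\mid\mf b}\mf p^{\ord_{\mf p}(t)}
\]
and $\mf f$ is a fractional ideal prime to $\mf a\mf b$. After multiplying $x$ by an element of $K^*_{\mf a\mf b}=K^*_{\mf a}\cap K^*_{\mf b}$, we may assume that $\mf f$ is one of the $\mf f_i$. Now $\mf t$ and $\mf f$ are coprime integral ideals, and both divide $tR$. So $x$ and $y:=t/x$ lie in $R$. The congruences hold because $x\in K^*_{\mf a}$ and $y\in K^*_{\mf b}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $Ae_1=(a,c)$. The claim is trivial for $c=0$, so let $c\neq 0$. By \eqref{shift}, we may replace $A$ by a conjugate and assume $a\neq 0$ as well. By (U), there is a unit $u\equiv 1\bmod cR$ of infinite order. Write
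\[
(u^4-1)R=\mf c\,\mf b,
\]
where every prime factor of $\mf c$ contains $c$ and $\mf b$ is coprime to $cR$. As $\mf c$ contains a power of $c$, it suffices to show that $E_{21}(c^2z)\in B_A(6)H$ for every non-zero $z\in\mf c$.

Let $\mf d$ be the ideal that Lemma~\ref{factor} provides for $cR$ and $\mf b$. By (U), there is a unit $w\neq 1$ with $w\equiv 1\bmod acz\,\mf d\mf b$. Factoring the non-zero element $(w-1)/(acz)$ of $\mf d$ gives
\[
w=1+acz\cdot xy\quad\text{with}\quad x\equiv 1\bmod cR\quad\text{and}\quad y\equiv 1\bmod\mf b.
\]
By \eqref{shift}, $A$ has a conjugate $A_1$ with first column $(ax,c)$. Consider
\[
Y:=A_1\cdot E_{12}(-yz)A_1^{-1}E_{12}(yz)\in B_A(2).
\]
The second entry of $A_1^{-1}e_1$ is $-c$, so $E_{12}(-yz)A_1^{-1}e_1=A_1^{-1}e_1+cyz\,e_1$. Therefore
\[
Ye_1=e_1+cyz\,A_1e_1=(w,\,c^2yz).
\]
This is $w$ times the first column of $E_{21}(c^2yz/w)$, and so
\[
E_{21}(c^2yz/w)\in YH\subset B_A(2)H.
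\]
Finally, $z\in\mf c$ and $w\equiv 1\equiv y\bmod\mf b$, so $z(w-y)\in\mf c\mf b=(u^4-1)R$. Lemma~\ref{serre}(2) now yields
\[
E_{21}(c^2z)=E_{21}\bigl(c^2z(w-y)/w\bigr)\cdot E_{21}(c^2yz/w)\in B_A(4)\,B_A(2)H=B_A(6)H.\qedhere
\]
\end{proof}

\section{Closing remarks}

The lower bounds on $\Delta_k(G)$ in \cite[Theorem~1.3]{Tr} use a by-product of the original proof of Theorem~\ref{main}. This is the criterion \cite[Corollary~3.10]{Tr} that $T$ normally generates $G$ exactly when $l(T)=R$ and the image of $T$ generates $G/[G,G]$. The present argument recovers it. Both conditions are clearly necessary. Conversely, if $l(T)=R$, then the same holds for a finite subset of $T$. By Corollary~\ref{all} and \eqref{shift}, the normal closure $N$ of $T$ then contains a matrix with first column $(0,\epsilon)$, where $\epsilon\in R^*$. This matrix conjugates $E_{12}(x)$ to $E_{21}(-\epsilon^2x)$. By Theorem~\ref{bg}, the group $G/N$ is therefore generated by the images of the $E_{12}(x)$. So it is abelian, and the second condition forces it to be trivial.

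We have not tried to optimize the constant in Theorem~\ref{main}. The ring affects it only through the size of the set $F$, since the bounds in Lemma~\ref{serre}, Proposition~\ref{key} and Corollary~\ref{all} are the same for all $R$.

\end{document}
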